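# Exclusive threshold production of charmed and B mesons from the inclusive $e^+e^-$ cross section

Claude

*Autonomous unpublished manuscript*

## Abstract

Different models of light quark pair creation describe the inclusive cross section $R$ above flavor threshold about equally well, yet predict different exclusive cross sections. After a review of earlier work, we ask what each kind of cross section determines when only coupled channel unitarity and analyticity are assumed. With two open partial waves, the exclusive cross sections are in the ratio $|r|:|R-r|$, where $r$ is the analytic continuation of $R$ from below the second threshold. With any number of thresholds, each opening one partial wave, $R$ alone fixes all exclusive cross sections and all meson-meson transition probabilities up to finitely many choices. The choice is unique under an explicit condition, which holds generically in the Cornell framework. Exact counterexamples show that neither this condition nor the restriction to one wave can be dropped. When a threshold opens several waves, we obtain an optimal bound and an inversion formula for the exclusive data. The results concern exactly known cross sections; no data are fitted.

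## I. Introduction

Byers [1] calculated the threshold production of charmed and B mesons in the coupled channel framework of the Cornell group [2], using two pair creation vertices. The two models were of similar quality for the inclusive data but differed clearly channel by channel. She therefore proposed exclusive measurements as a way to choose between them.

This paper extends that comparison from two models to all models with the same threshold structure. Any pair creation mechanism, any mass shift matrix and any short range final state interaction is allowed.

There are two main points. First, the exclusive cross sections are in general not independent of the inclusive one. If each threshold opens one partial wave, they can be calculated from it. Second, there is an exact answer in this case to the question of which models $e^+e^-$ cross sections can tell apart: the amplitudes are determined up to one phase for each channel, and no further.

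Section II reviews earlier work. Section III defines the class of models, and Section IV continues their cross sections around the thresholds. Section V states the results and then derives them. Section VI shows that the hypotheses are needed and estimates the effect of errors. Section VII treats charmed and B mesons.

## II. Successes and Limitations of Earlier Analyses

### A. Successes

Many exclusive cross sections have now been measured, and the inclusive charm data have become precise [3]. Unitary coupled channel fits exist for charm [4,5] and for bottom [6]; see also the review [7]. Such fits also predict meson-meson cross sections, which cannot be measured directly [6].

Two older ideas are the closest precedents for the present work.

> Wigner, Baz' and Newton [8] related the cusp at a threshold to the cross section of the opening channel, to leading order in its momentum. Cabibbo [9] used a cusp to extract scattering information from a production spectrum.
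>
> Le Couteur and Newton [10] expressed a many channel $S$ matrix through the values of one complex function on its Riemann sheets. The continuation of amplitudes between sheets is well understood [11].

### B. Limitations

The fits depend on a parametrization, and do not show which of their outputs are fixed by the data. Uniqueness cannot be taken for granted. Sums of interfering resonances have multiple exact solutions [12], and coupled channel unitarity at a fixed energy leaves ambiguities [13].

The cusp relations apply near a threshold. The Le Couteur–Newton function is not a measured cross section. To my knowledge, the exclusive cross sections at finite momentum have not previously been reconstructed from the inclusive one without a parametrization.

## III. Including All Pair Creation Models

Consider a bounded window of the energy $W$ that contains the thresholds $T_1<\dots<T_n$, the first being the flavor threshold. Call its upper end $T_{n+1}$, and call $T_j<W<T_{j+1}$ *interval $j$*.

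Channel $f$ consists of the $1^{--}$ partial waves $\alpha$ that open at $T_f$. It is *simple* if there is only one such wave. Let $k_f=(W-T_f)^{1/2}$, with $k_f=i|k_f|$ below threshold. Let $\rho$ be the diagonal matrix with entries $\rho_\alpha=k_f^{2\ell_\alpha+1}$.

A *model* is a symmetric matrix $K(W)$ and a vector $P(W)$ [14]. Both are real on the real axis and meromorphic in a complex neighborhood of the window. They are otherwise arbitrary, and smooth kinematic factors are absorbed in them. Define

$$a=(1-iK\rho)^{-1}P,\qquad t=(1-iK\rho)^{-1}K,\qquad \Pi=iP^T\rho\,a. \tag{1}$$

For the open waves, the production amplitudes and the symmetric unitary $S$ matrix are

$$A=\rho^{1/2}a,\qquad S=1+2i\rho^{1/2}t\rho^{1/2}.$$

The exclusive and inclusive heavy flavor cross section ratios are

$$R_f=\sum_{\alpha\in f}|A_\alpha|^2,\qquad R=\sum_{f\ {\rm open}} R_f. \tag{2}$$

We assume that no $R_f$ vanishes identically. Models being compared have the same channels.

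To see that this class contains the Cornell framework, write the cross sections of Ref. [1] as

$$R_f=-\chi^T{\cal G}^\dagger\,{\rm Im}\,\Omega^{(f)}\,{\cal G}\chi,\qquad {\cal G}=(W-{\cal M}-\Omega)^{-1},\qquad \Omega=\sum_f\Omega^{(f)}.$$

Here ${\cal M}$ is the finite bare mass matrix, including any phenomenological shift, and $\chi_i=\sqrt{72\pi}\,e_Q\psi_i(0)/W$ is the photon coupling. Corrections to the photon vertex change the entries of $\chi$. Each channel contributes

$$\Omega^{(f)}(W)=\frac1\pi\int_{T_f}^\infty dE\,\frac{\sum_{\alpha\in f}\rho_\alpha(E)\,\gamma_\alpha(E)\gamma_\alpha^T(E)}{W-E+i0}.$$

The vertex vectors $\gamma_\alpha$ are overlap integrals of confined wave functions, with the threshold power removed. They are real analytic near the window.

Let $\gamma$ be the matrix with columns $\gamma_\alpha$. Then $\Omega_0=\Omega+i\gamma\rho\gamma^T$ has no discontinuity in the window and is bounded at the thresholds, so it is real analytic there. With ${\cal G}_0=(W-{\cal M}-\Omega_0)^{-1}$, put

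$$K=-\gamma^T{\cal G}_0\gamma,\qquad P=-\gamma^T{\cal G}_0\chi. \tag{3}$$

The identity ${\cal G}={\cal G}_0-i{\cal G}_0\gamma\rho\gamma^T{\cal G}$ gives $a=-\gamma^T{\cal G}\chi$. Thus (2) reproduces the cross sections of Ref. [1].

## IV. Continuation around the Thresholds

The functions (1) are meromorphic on a surface with $2^n$ sheets, labeled by the signs of the $k_f$. The surface is connected because the thresholds are distinct. A meromorphic function on it is therefore fixed by its values on one real interval.

In particular, $\det(1-iK\rho)$ does not vanish identically on any sheet. It is nonzero on interval $n$, where $\rho^{1/2}K\rho^{1/2}$ is real and symmetric. Formulas below are understood away from isolated poles.

For a set $I$ of channels, let $\sigma_I$ denote continuation once around each $T_f$ with $f\in I$. This reverses the corresponding $k_f$. Write $a^I=\sigma_Ia$ and $[j]=\{1,\dots,j\}$, and let $E_I$ project on the waves in $I$.

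We need two standard identities. Since $\sigma_I\rho=\rho-2\rho E_I$, we have $(1-iK\rho+2iK\rho E_I)a^I=P$, or

$$a^I+2i\,t\rho E_I\,a^I=a. \tag{4}$$

Next substitute $P=(1-iK\sigma_I\rho)a^I$ in $\Pi$, and $P=(1-iK\rho)a$ in $\sigma_I\Pi$. The terms containing $K$ cancel in the difference, leaving

$$r_I\equiv\frac{\Pi-\sigma_I\Pi}{2i}=\sum_{\alpha\in I}\rho_\alpha a_\alpha a^I_\alpha. \tag{5}$$

On interval $j$, $\rho_\alpha$ is real for open waves and imaginary for closed ones. Hence $\bar a=a^{[j]}$ there, and (4) becomes $S\bar A=A$. The cross sections on that interval are the restrictions of the meromorphic functions

$$R_f^{(j)}=\sum_{\alpha\in f}\rho_\alpha a_\alpha a_\alpha^{[j]}\quad(f\le j),\qquad R^{(j)}=r_{[j]}. \tag{6}$$

Put $R^{(0)}=0$ and $\Delta_j=R^{(j)}-R^{(j-1)}$. The first form of (5) gives

$$r_j=\sigma_{[j-1]}\Delta_j,\qquad r_{fj}=r_f+\sigma_f r_j. \tag{7}$$

*The functions $r_j$ and $r_{fj}$ are thus determined by the inclusive cross section.*

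For simple channels $f$ and $g$, introduce

$$X_{fg}=\frac{\delta_{fg}/\rho_f+2i\,t_{fg}}{a_fa_g}. \tag{8}$$

When both channels are open, $X_{fg}=S_{fg}/(A_fA_g)$, so that

$$|S_{fg}|^2=R_fR_g\,|X_{fg}|^2. \tag{9}$$

Let $I$ consist of simple channels, and put $u_g^I=\rho_ga_ga_g^I$. Dividing component $f$ of (4) by $a_f$ gives

$$\sum_{g\in I}X_{fg}u^I_g=\begin{cases}1,&f\in I,\\ 1-a_f^I/a_f,&f\notin I.\end{cases} \tag{10}$$

The submatrix $X_I$ is invertible, because

$$\det X_I\,\prod_{g\in I}\rho_ga_g^2=\det(1+2it\rho E_I)=\frac{\sigma_I\det(1-iK\rho)}{\det(1-iK\rho)}\not\equiv0.$$

With ${\bf 1}$ the vector of ones, it follows that

$$u^I=X_I^{-1}{\bf 1},\qquad r_I={\bf 1}^TX_I^{-1}{\bf 1}. \tag{11}$$

If all channels are simple, then $R_f^{(j)}=u_f^{[j]}$. By (9) and (11), $X$ then determines every $R_f$ and every $|S_{fg}|$.

For sets with one or two elements, (11) reads

$$X_{ff}=\frac1{r_f},\qquad r_{fj}\,(X_{ff}X_{jj}-X_{fj}^2)=X_{ff}+X_{jj}-2X_{fj}. \tag{12}$$

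The two roots for $X_{fj}$ are

$$\frac1{r_{fj}}\pm\left[\Big(\frac1{r_f}-\frac1{r_{fj}}\Big)\Big(\frac1{r_j}-\frac1{r_{fj}}\Big)\right]^{1/2}. \tag{13}$$

Given a model, let $X'_{fj}=2/r_{fj}-X_{fj}$ be the other root. If $r_{fj}\equiv0$, the equation is linear and we set $X'_{fj}=X_{fj}$. Finally, define

$$z_{fj}=\tfrac12\,(X'_{fj}-X_{fj})\,R_f^{(j-1)},\qquad f<j. \tag{14}$$

> **Condition (C).** For each $j\ge3$ and each nonempty set $F$ of indices $f<j$ with $z_{fj}\not\equiv0$, the sum $\sum_{f\in F}z_{fj}$ does not tend to zero as $W\downarrow T_j$.

## V. Inversion of the Cross Sections

The results are as follows. The second is the principal one.

> **Result 1.** Suppose the first two channels are simple. Let $r=R^{(1)}$ be the inclusive cross section continued from below $T_2$. Throughout interval 2,
> $$\eta\equiv|S_{11}|=\frac{R}{|r|+|R-r|},\qquad R_1=\eta\,|r|,\qquad R_2=\eta\,|R-r|. \tag{15}$$
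>
> **Result 2.** Suppose all $n\ge2$ channels are simple. The inclusive cross section in the window leaves at most $2^{(n+1)(n-2)/2}$ possibilities for the set of functions $R_f$ and $|S_{fg}|$. If one model satisfies (C), then every model with the same $R$ has the same $R_f$ and $|S_{fg}|$, and these are obtained from $R$ by an explicit recursion.
>
> **Result 3.** For any channel content, the spin summed exclusive cross sections determine $|S_{fg}|$ for all simple $f$ and $g$. If all channels are simple, two models have the same exclusive cross sections if and only if
> $$\tilde a_f=\lambda_fa_f,\qquad \tilde S_{fg}=\lambda_f\lambda_gS_{fg}. \tag{16}$$
> Here $\lambda_f$ branches at most at $T_f$, satisfies $\lambda_f\,\sigma_f\lambda_f=1$, and has modulus one above $T_f$. Every such model admits nontrivial changes of this kind.
>
> **Result 4.** For any channel content, an open simple channel $g$ obeys
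> $$R_g\le\frac{R\,|r_g|}{|r_g|+|R-r_g|}. \tag{17}$$
> With three or more open waves, this is the optimal bound in terms of $R$ and $r_g$ at a given energy.

### A. Two channels, and the bound

Let $g$ be simple and open, and let $e_g$ be its unit vector. By (8) and (12), $A_g^2=r_gS_{gg}$, and hence

$$R_g=|S_{gg}|\,|r_g|. \tag{18}$$

The vector $w=e_g-(A_g/R)\bar A$ is orthogonal to $\bar A$, and $|w|^2=1-R_g/R$. Using $S=S^T$ and $S\bar A=A$,

$$w^TSw=S_{gg}-\frac{A_g^2}{R}=S_{gg}\,\frac{R-r_g}{R}.$$

Unitarity gives $|w^TSw|\le|w|^2$, that is,

$$|S_{gg}|\,|R-r_g|\le R-R_g. \tag{19}$$

Adding (18) and (19) gives $|S_{gg}|\le R/(|r_g|+|R-r_g|)$. With (18), this proves (17).

Now suppose only two waves are open. The vectors $Sw$ and $\bar w$ are both orthogonal to $S\bar A=A$, so they are parallel. Thus (19) is an equality. Taking $g=1$ and $r_1=R^{(1)}$ proves Result 1.

For the optimality of (17), let at least three waves be open. Fix $R$ and $r_g$, and choose any $0<R_g<R$ that satisfies (17). Take $A$ real, with $|A|^2=R$ and $A_g^2=R_g$. The number

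$$y=\frac{R_g}{|w|^2}\Big(\frac1{r_g}-\frac1R\Big)$$

then has $|y|\le1$. In a real orthonormal basis beginning with $A/|A|$ and $w/|w|$, set

$$S=1\oplus\begin{pmatrix}y&\sqrt{1-|y|^2}\\ \sqrt{1-|y|^2}&-\bar y\end{pmatrix}\oplus1\oplus\cdots.$$

This matrix is symmetric and unitary, and it satisfies $S\bar A=A$ and $A_g^2=r_gS_{gg}$. Result 4 follows.

### B. What the exclusive cross sections determine

Let $f<g$ be simple. By (6), $R_f^{(g)}/R_f^{(g-1)}=a_f^{[g]}/a_f^{[g-1]}$. Applying $\sigma_{[g-1]}$ turns this ratio into $\sigma_ga_f/a_f$. Equation (10) with $I=\{g\}$ then gives

$$X_{fg}=\frac1{r_g}\left[1-\sigma_{[g-1]}\frac{R_f^{(g)}}{R_f^{(g-1)}}\right]. \tag{20}$$

Together with $X_{ff}=1/r_f$ and (9), this proves the first part of Result 3. The other channels need not be simple.

Now let all channels be simple, and let two models have the same $R_f$. They have the same $X$. Put $\lambda_f=\tilde a_f/a_f$.

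For $g\ne f$, the ratio $\sigma_ga_f/a_f=1-X_{fg}r_g$ is common to both models, so $\sigma_g\lambda_f=\lambda_f$. Equality of $r_f=\rho_fa_f\,\sigma_fa_f$ gives $\lambda_f\,\sigma_f\lambda_f=1$. Equality of $R_f$ gives $|\lambda_f|=1$ above $T_f$. Equation (8) now gives (16). The converse is immediate.

To show that this freedom is present, choose real analytic functions $\phi_f(W)$ and put

$$\lambda_f=e^{i\epsilon\rho_f\phi_f}=C_f+i\rho_fs_f.$$

The diagonal matrices $C$ and $s$ are real analytic in $W$, with $C^2+\rho^2s^2=1$. Define

$$\tilde K=(CK+s)(C-\rho^2sK)^{-1},\qquad \tilde P=CP+\tilde K\rho^2sP.$$

The inverse exists as a meromorphic matrix for small $\epsilon$. The matrix $\tilde K$ is symmetric because $(KC+s)(C-\rho^2sK)=(C-K\rho^2s)(CK+s)$.

With $p=i\rho a$ we have $a=Kp+P$, and therefore

$$\lambda a=(CK+s)p+CP,\qquad i\rho\lambda a=(C-\rho^2sK)p-\rho^2sP.$$

Hence $(1-i\tilde K\rho)\lambda a=\tilde P$. The new model has the same production cross sections, while its elastic phase shifts differ by $\epsilon\rho_f\phi_f$. This completes Result 3. For one channel, the freedom is the familiar phase ambiguity of a form factor whose modulus is known only in a window.

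### C. What the inclusive cross section determines

Let all channels be simple. By (7) and (12), $R$ fixes the diagonal of $X$ and leaves at most two choices for each off-diagonal element. Each choice holds at all energies at once, because the meromorphic functions on a connected surface form a field.

The element $X_{12}$ is fixed by (15) and (20). There remain $n(n-1)/2-1=(n+1)(n-2)/2$ elements, which gives the count in Result 2.

Positivity at the thresholds restricts the remaining choices. By (10),

$$b_j\equiv\frac{a_j^{[j-1]}}{a_j}=1-\sum_{f<j}X_{fj}R_f^{(j-1)}.$$

On interval $j-1$ we have $a_j^{[j-1]}=\bar a_j$, so $|b_j|=1$ there. Near $T_j$ the function $b_j$ is meromorphic in $k_j$. It is therefore regular at $k_j=0$, with $|b_j(T_j)|=1$.

Equations (5)–(7) also give

$$\Delta_j=\rho_j\,a_j^{[j-1]}a_j^{[j]}=b_j\,R_j^{(j)}.$$

Since $R_j^{(j)}>0$ just above $T_j$, the phase of $b_j$ there is that of $\Delta_j$. Consequently every model obeys

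$$\lim_{W\downarrow T_j}\Big[1-\sum_{f<j}X_{fj}R_f^{(j-1)}\Big]=\lim_{W\downarrow T_j}\frac{\Delta_j}{|\Delta_j|}. \tag{21}$$

The right side depends only on the inclusive cross section.

Let a model satisfying (C) have matrix $X$, and let any other model with the same $R$ have matrix $\tilde X$. We know that $\tilde X_{[2]}=X_{[2]}$. Suppose $\tilde X_{[j-1]}=X_{[j-1]}$. By (11), the two models have the same $R_f^{(j-1)}$.

Let $F$ be the set of $f<j$ for which $\tilde X_{fj}\ne X_{fj}$. For these indices $\tilde X_{fj}=X'_{fj}$ and $z_{fj}\not\equiv0$. Subtracting the two versions of (21) gives

$$\sum_{f\in F}z_{fj}\to0\qquad(W\downarrow T_j).$$

By (C), $F$ is empty. Induction gives $\tilde X=X$, which proves Result 2.

The proof supplies the recursion. Start with (15) and (20). At each further threshold, choose the roots (13) that obey (21), and obtain the exclusive cross sections from (11). Condition (C) says exactly that there is only one such choice at each step, so it can be checked from $R$ itself.

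### D. Condition (C) in the Cornell framework

> Consider a model (3) with simple channels. Suppose that, for $j\ge3$, $T_j$ is not an eigenvalue of ${\cal M}$, and that the Born amplitudes $B_f=-\gamma_f^T(W-{\cal M})^{-1}\chi$ with $f\le j$ are nonzero at $T_j$. Multiply the pair creation vertex by a real strength $\nu$. Then (C) holds for all but finitely many $\nu$.

At $W=T_j$, the quantities $a$, $a^{[j-1]}$ and $t$ are rational functions of $\nu$. For small $\nu$, both $a_f$ and $a_f^{[j-1]}$ equal $\nu B_f+O(\nu^3)$, and $t=O(\nu^2)$. Apart from finitely many $\nu$, the inverses in (1) and (3) therefore exist at $T_j$, and these production amplitudes are nonzero.

For such $\nu$, $X_{jj}\to\infty$ at $T_j$, while $X_{ff}$ and $X_{fj}$ stay finite. Equations (12) and (14) give

$$z_{fj}=R_f^{(j-1)}\,\frac{(X_{ff}-X_{fj})(X_{jj}-X_{fj})}{X_{ff}+X_{jj}-2X_{fj}}.$$

Its threshold value is

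$$z_{fj}(T_j)=\frac{a_f^{[j-1]}}{a_f}\,(1+2i\rho_ft_{ff})-2i\rho_ft_{fj}\,\frac{a_f^{[j-1]}}{a_j}=1+O(\nu^2). \tag{22}$$

Each sum in (C) is thus a rational function of $\nu$ whose value at $\nu=0$ is $|F|\ne0$. It has only finitely many zeros. The conclusion therefore holds at strong coupling as well as weak.

## VI. Examples and Sensitivity to Errors

### A. One resonance

The Flatté form [15] provides a check. Let $\Gamma_f=\rho_f\gamma_f^2$ and $D=M-W-i\sum_f\Gamma_f$, so that $a_f=\gamma_f/D$.

For two open channels, put $D'=M-W+i\Gamma_1-i\Gamma_2$. Then

$$r=\frac{\Gamma_1}{DD'},\qquad R-r=\frac{\Gamma_2}{\bar DD'}.$$

Equation (15) returns $R_2/R_1=\Gamma_2/\Gamma_1$, as it should. With any number of channels, (22) gives $z_{fj}(T_j)=D/\bar D$ for every $f<j$, so (C) holds.

### B. Both hypotheses of Result 2 are needed

Take all waves to be P waves. For two waves $f$ and $j$, a real constant $c$ and a small real function $\kappa(W)$, set

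$$K_{jj}=c,\qquad K_{ff}=\kappa c\rho_j^2,\qquad K_{fj}^2=\kappa(1+c^2\rho_j^2),$$

$$P_j=0,\qquad P_f^2=1-\kappa^2\rho_f^2\rho_j^2.$$

Eliminating $a_j=iK_{fj}\rho_fa_f/(1-ic\rho_j)$ from (1) gives $a_f=P_f/(1+\kappa\rho_f\rho_j)$. Hence

$$\Pi=i(\rho_f-\kappa\rho_f^2\rho_j),\qquad R_f=\rho_f\,\frac{1-\kappa\rho_f\rho_j}{1+\kappa\rho_f\rho_j}, \tag{23}$$

where the second formula holds above both thresholds.

*A channel with two waves.* Use (23) with $f=1$, $j=2$, $c=0$ and constant $\kappa>0$. Add a second, uncoupled wave at $T_2$ with $P^2=1+\kappa\rho_1^2$. The total is $\Pi=i(\rho_1+\rho_2)$. Thus $R$ is independent of $\kappa$, while $R_1$ is not. A continuum of solutions is possible when a channel is not simple.

*Three simple channels.* Let $(f,g)$ be $(1,2)$ or $(2,1)$. Leave channel $g$ uncoupled, with $P_g=1$. Use (23) for channels $f$ and $3$, with

$$\kappa=\epsilon\rho_g^2,\qquad c=(T_3-T_g)^{-3/2},$$

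and small $\epsilon>0$. Then

$$K_{f3}^2=\epsilon\,(W-T_g)^3\left[1+\frac{(W-T_3)^3}{(T_3-T_g)^3}\right].$$

This is positive on the real axis except for a fourth order zero at $T_g$, so $K_{f3}$ can be chosen real analytic. Both choices of $(f,g)$ give

$$\Pi=i(\rho_1+\rho_2-\epsilon\rho_1^2\rho_2^2\rho_3).$$

The inclusive cross sections are identical throughout the window. Above $T_3$, however, one model has $R_1<\rho_1$ and the other has $R_1=\rho_1$. Condition (C) therefore cannot be omitted.

### C. Errors

Analytic continuation amplifies errors. For Result 1 the effect can be bounded.

Write $R_2=Rx/(x+y)$, with $x=|R-r|$ and $y=|r|$. Since $x+y\ge R$, differentiation gives $|dR_2|\le|dR|+|dr|$. The algebraic step is therefore stable.

Suppose the inclusive cross sections of two models differ by at most $\varepsilon$ for $|W-T_2|<d$, a range containing no other threshold. Suppose also that $r-\tilde r$ is analytic, and bounded by $B\ge\varepsilon$, in the disc $|k_2|<\sqrt d$.

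We use the two-constants theorem [16]. If an analytic function is bounded by $B$ in a domain, and by $\varepsilon$ on a boundary set of harmonic measure $\theta$ at a point, then it is bounded by $\varepsilon^\theta B^{1-\theta}$ at that point.

Slit the disc along the positive imaginary axis, where $|r-\tilde r|\le\varepsilon$. The map $\zeta=(k_2/i\sqrt d)^{1/2}$ takes the slit disc to the upper half of the unit disc, and the slit to its diameter. The harmonic measure of the diameter is $1-(2/\pi)\arg[(1+\zeta)/(1-\zeta)]$. For $0<\tau=k_2/\sqrt d<1$ we obtain

$$|R_2-\tilde R_2|\le\varepsilon+\varepsilon^\theta B^{1-\theta},\qquad \theta=1-\frac2\pi\arctan\frac{\sqrt{2\tau}}{1-\tau}. \tag{24}$$

The estimate weakens away from threshold, and it needs the prior bound $B$. Exclusive measurements thus remain valuable for precision even where they contain no independent information.

## VII. Consequences for Production Cross Sections

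The pseudoscalar-pseudoscalar and pseudoscalar-vector channels each have one $1^{--}$ wave. A vector-vector channel has three: ${}^1P_1$, ${}^5P_1$ and ${}^5F_1$. When $u$ and $d$ are degenerate, only the isoscalar combination is counted.

As in Ref. [1], we neglect Coulomb forces between the mesons, meson widths, three-body channels and the nearby cuts from pion exchange. These effects lie outside the hypotheses of Section III.

### A. Charmed meson production

Five channels open below the $D^*\bar D^*$ threshold at 4.01 GeV. They are $D^0\bar D^0$, $D^+D^-$, $D^0\bar D^{*0}$, $D^+D^{*-}$ and $D_s\bar D_s$, with charge conjugates understood. All are simple and their thresholds are distinct. Result 2 applies to this whole range, without assuming isospin or heavy quark spin symmetry.

Above 4.01 GeV, the S and D states of charmonium feed different $D^*\bar D^*$ waves, and Result 2 no longer applies. Results 3 and 4 still do.

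In the isospin limit, $D^*\bar D^*$ is the only channel below 4.22 GeV that is not simple. For a simple channel $f$, the probability of scattering into it is $1-\sum_{g\ {\rm simple}}|S_{fg}|^2$. Unpolarized exclusive cross sections therefore determine every spin summed transition probability between different $1^{--}$ channels in this range.

### B. B meson production

Between 10.60 and 10.65 GeV, only $B\bar B$ and $B\bar B^*$ are open. In the isospin limit, Result 1 takes a convenient form there.

The function $\Delta_2=\rho_2a_2^{[1]}a_2^{[2]}$ is odd in $k=k_2$. The inclusive cross section therefore has the same even part on both sides of $T_2$:

$$R=F_0+|k|^3F_-\quad(W<T_2),\qquad R=F_0+k^3F_+\quad(W>T_2).$$

Here $F_0$ and $F_\pm$ are real functions, meromorphic between $T_1$ and $T_3$. Then $r=F_0+ik^3F_-$, and (15) becomes

$$\frac{\sigma(B\bar B^*+B^*\bar B)}{\sigma(B\bar B)}=k^3\left[\frac{F_+^2+F_-^2}{F_0^2+k^6F_-^2}\right]^{1/2}. \tag{25}$$

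Its leading term is a cusp relation of the Wigner–Baz' type [8]. Within the present class of models, (25) is exact up to the $B^*\bar B^*$ threshold.

The B meson curves of Ref. [1] were calculated with $b\bar b$ S states only. Each vertex is then a fixed spin and angular factor times one radial integral, so every ${\rm Im}\,\Omega^{(f)}$ has rank one. All six channels $B^{(*)}\bar B^{(*)}$ and $B_s^{(*)}\bar B_s^{(*)}$ are simple in that approximation, and Result 2 covers the entire range of that calculation. If one such model satisfies (C), no change of vertex, potential or mass shift matrix can alter an exclusive curve and leave the inclusive curve unchanged. I have not evaluated (C) at the particular parameter values of Ref. [1].

## VIII. Conclusions

When each threshold opens one partial wave, the inclusive cross section determines the exclusive cross sections and the meson-meson transition probabilities up to a finite ambiguity. The ambiguity is absent for two channels, and is generically absent in the Cornell framework for any number of channels. The exclusive cross sections always remove it. What is then left undetermined is exactly the channel phases (16), so elastic phase shifts obtained from $e^+e^-$ fits in a window rest on further assumptions.

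A threshold with several waves can destroy uniqueness. Exclusive measurements can therefore add new information, as well as precision, above the vector-vector thresholds. Below the $B^*\bar B^*$ threshold, Eq. (25) relates inclusive and exclusive data without reference to a pair creation model, and a fine energy scan could test it.
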